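\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain} \numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\diag}{diag}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Point-wise convergence and regularity]
{Almost everywhere convergence of spectral decompositions
and regularity of boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider Dirac type operators $-iB^{-1}y'+v(x)y$, where $B$ is real
and diagonal, and Sturm--Liouville operators on $[0,1]$, with complex
summable potentials and arbitrary two-point boundary conditions ($bc$).
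We prove that Carleson's theorem holds for their spectral
decompositions if and only if $bc$ are Birkhoff regular. If $bc$ are not
regular, then for every ordering and grouping of the root subspaces the
decomposition of a generic continuous function fails to converge to
that function even in measure. For ordinary differential operators of
any order we prove the converse of the Tamarkin--Stone equiconvergence
theorem. For non-real $B$ we give an irregular problem for which
Carleson's theorem does hold.
\end{abstract}
\maketitle

\section*{Content}
\begin{enumerate}
\item[Section 1.] Introduction
\item[Section 2.] Preliminaries
\item[Section 3.] Propagation of estimates for spectral projections
\item[Section 4.] Divergence in the case of irregular $bc$
\item[Section 5.] Sturm--Liouville operators
\item[Section 6.] Point-wise convergence in the case of regular $bc$
\item[Section 7.] Converse of the Tamarkin--Stone theorem
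\item[Section 8.] Non-real $B$ and comments
\item[] References
\end{enumerate}

\section{Introduction}

Birkhoff \cite{Bir} singled out the class of regular $bc$ for ordinary
differential operators on a finite interval. Tamarkin \cite{Tam} and
Stone \cite{St26} proved that for such $bc$ the root function expansion
of every summable function is equiconvergent with its trigonometric
expansion, uniformly inside the interval. By the Carleson--Hunt theorem
\cite{Car,Hunt}, the expansions of $L^p$-functions, $p>1$, therefore
converge almost everywhere. See \cite{Na} and the survey \cite{Min99}.

The corresponding theory for first order systems begins with Birkhoff
and Langer \cite{BL}. Djakov and Mityagin \cite{DM} treated $2\times2$
Dirac operators with $L^2$-potentials and any regular $bc$. They proved
uniform equiconvergence under a logarithmic smoothness condition, and
found the point-wise sums for functions of bounded variation.
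Sadovnichaya \cite{Sad} removed the smoothness condition and obtained
$L^\mu\to L^\nu$ equiconvergence for $L^\varkappa$-potentials,
$\varkappa>1$. For summable potentials and regular $bc$, Riesz bases
with parentheses were constructed by Savchuk and Shkalikov \cite{SS}
and by Lunyov and Malamud \cite{LM16,LM21}.

Much less is known about the necessity of regularity. Irregular and
even degenerate problems often have complete systems of root functions
\cite{MO,LM15}, so it makes sense to expand in these systems. The
classical results on such expansions, starting with Stone \cite{St27},
rest on asymptotic formulas for the characteristic determinant. For
general coefficients no such formulas, and no useful lower bounds, are
available (see \cite[Ch.~1]{Min99} and \cite{Mak}). The closest general
results we know concern scalar operators and properties of a different
kind. Minkin \cite{Min06} deduced regularity from the Riesz basis
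property, for eigenvalues of bounded multiplicity. Shiryaev \cite{Shi}
deduced it from the optimal estimate of the Green function. Il'in
\cite{Il} gave a necessary condition for equiconvergence, stated in
terms of the root functions.

We study two questions.

(i) Can Carleson's theorem hold for irregular $bc$, if one is free to
choose the potential, the order of the terms and the parentheses?

(ii) Is regularity necessary in the Tamarkin--Stone theorem?

Our main result (Theorems \ref{DIV} and \ref{REG}) answers (i).

\smallskip
{\em Let $L$ be a Dirac type or a Sturm--Liouville operator with a
summable potential and two-point $bc$.

(a) If $bc$ are regular, then there are Riesz projections $S_N$ of $L$
such that $S_Nf\to f$ almost everywhere for every $f\in L^p$, $p>1$.

(b) If $bc$ are not regular, then for {\bf every} sequence $(S_N)$ of
Riesz projections of $L$ there is a continuous function $f$ such that
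$S_Nf$ does not converge to $f$ in measure.}
\smallskip

Nothing is assumed in (b) about the location or the multiplicities of
the eigenvalues. Part (a) is classical for Sturm--Liouville operators.
The answer to (ii) is positive for operators of every order
(Theorem~\ref{TS}).

The paper is organized as follows. Section 2 contains definitions and
two elementary estimates.

The hypothesis to be refuted in (b) gives no control of $S_Nf$ on some
small set. That set may contain the neighborhoods of the endpoints,
which is where irregularity acts. Section 3 overcomes this difficulty.
We use that $S_N$ commutes with the waves generated by $L$, and we
transport estimates along the characteristics. Two known devices enter
here: random signs, as in Stein \cite{Ste}, and the use of $x$ as the
evolution variable, which is standard in one-dimensional control theory.

Section 4 proves (b) for Dirac type operators. Irregular $bc$ produce
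approximate eigenfunctions along a whole horizontal half-line. On them
$S_N$ acts almost as an idempotent matrix, and such a matrix cannot pass
continuously from the identity to zero. The characteristic determinant
is not used. Section 5 adapts the argument to Sturm--Liouville
operators.

Section 6 proves (a) by the classical contour method, together with
almost everywhere equiconvergence for all $f\in L^1$. Section 7 answers
(ii). Section 8 shows that (b) is false for systems with non-real $B$,
so irregularity alone does not force divergence.

\section{Preliminaries}

1. A {\em Dirac type operator} is given on $[0,1]$ by
\begin{equation}\label{dir}
\ell y=-iB^{-1}y'+v(x)y,\qquad M_0y(0)+M_1y(1)=0 .
\end{equation}
Here $B=\diag(b_1,\dots,b_d)$ with real $b_j\ne0$, $v$ is a summable
complex $d\times d$ matrix function, and $(M_0\ M_1)$ has rank $d$. We
use the maximum norm on $\mathbb C^d$ and put $b_*=\min|b_j|$,
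$b^*=\max|b_j|$.

Let $a_j=0$ if $b_j>0$ and $a_j=1$ if $b_j<0$, and let $P_\pm$ be the
coordinate projections corresponding to $\pm b_j>0$. With
$y^{in}=(y_j(a_j))$ and $y^{out}=(y_j(1-a_j))$, the $bc$ become
$$
A_+y^{in}+A_-y^{out}=0,\qquad A_\pm=M_0P_\pm+M_1P_\mp .
$$
They are {\em regular} if $A_+$ and $A_-$ are invertible. For
$B=\diag(-1,1)$ this is the definition used in \cite{DM}.
\smallskip

2. A {\em scalar operator} of order $n\ge2$ is given by
\begin{equation}\label{sc}
\ell y=(-i)^ny^{(n)}+\sum_{k=2}^np_k(x)y^{(n-k)},\qquad p_k\in L^1,
\end{equation}
and $n$ independent two-point conditions. These can always be
normalized \cite{Na}:
$$
U_\nu(y)=\alpha_\nu y^{(k_\nu)}(0)+\beta_\nu y^{(k_\nu)}(1)
+\text{lower order terms}=0,\qquad 0\le k_\nu<n,
$$
where the pairs $(\alpha_\nu,\beta_\nu)$ with the same $k_\nu$ are
linearly independent. For $n=2$ we get Sturm--Liouville operators.

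Let $\omega$ run over the $n$-th roots of unity, and let $\rho_0$,
$|\rho_0|=1$, be such that no $\rho_0\omega$ is real. Put $a_\omega=0$
if $\im\rho_0\omega>0$ and $a_\omega=1$ otherwise. The $bc$ are {\em
regular} if for every such $\rho_0$ the system
\begin{equation}\label{bir}
\alpha_\nu\sum_{a_\omega=0}\xi_\omega\omega^{k_\nu}
+\beta_\nu\sum_{a_\omega=1}\xi_\omega\omega^{k_\nu}=0,
\qquad \nu=1,\dots,n,
\end{equation}
has only the zero solution. Its determinants are those of Birkhoff.
\smallskip

3. In both cases we let $L$ act in $L^1$. Its domain consists of the
functions in $W^{1,1}$, respectively $W^{n,1}$, that satisfy $bc$. Let
$C_{bc}$ be the closure of $\Dom L$ in the uniform norm. It contains all
continuous functions that vanish near the endpoints.

\begin{Definition}
A {\bf spectral projection} of $L$ is a bounded finite rank operator $S$
in $L^1$ such that $S^2=S$, $\Ran S\subset\Dom L$, and $SLy=LSy$ for
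$y\in\Dom L$.
\end{Definition}

The Riesz projection of any finite set of isolated eigenvalues is a
spectral projection. So the partial sums of a spectral decomposition,
for any order and grouping of the root subspaces, are of the form
$S_Nf$ with spectral projections $S_N$. For scalar $f$ we put
$$
\sigma_rf(x)=\int_0^1\frac{\sin r(x-s)}{\pi(x-s)}f(s)\,ds .
$$
In the case (\ref{dir}), $\sigma_rf$ denotes the vector with components
$\sigma_{|b_j|r}f_j$.
\smallskip

4. Let $L$ be given by (\ref{dir}). Let $v_0$ consist of the entries
$v_{jk}$ with $b_j=b_k$, and let $W'=-iBv_0W$, $W(0)=I$. Then $W$
commutes with $B$. The operator $W^{-1}LW$ is of the form (\ref{dir})
with potential $W^{-1}(v-v_0)W$, and its matrices $A_\pm$ are the old
ones times the invertible matrices $P_\pm+W(1)P_\mp$. Conjugation by $W$
thus preserves regularity, as well as convergence in measure. Unless
stated otherwise, we assume that
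\begin{equation}\label{off}
v_{jk}=0\quad\text{whenever}\quad b_j=b_k .
\end{equation}
Let $\Phi(x,\lambda)$ be the fundamental matrix of $\ell y=\lambda y$
with $\Phi(0,\lambda)=I$.

\begin{Lemma}\label{fund}
$\Phi(x,\lambda)=e^{i\lambda Bx}+o(1)$ as $|\re\lambda|\to\infty$,
uniformly for $x\in[0,1]$ and bounded $\im\lambda$.
\end{Lemma}

\begin{proof}
The matrix $Z=e^{-i\lambda Bx}\Phi$ solves $Z'=VZ$ with
$V=-ie^{-i\lambda Bx}Bv\,e^{i\lambda Bx}$. Since $|V|\le C|v|$, it is
bounded. By (\ref{off}) and the Riemann--Lebesgue lemma,
$V_1(x)=\int_0^xV$ tends to zero uniformly. Integration by parts gives
$Z(x)-I=V_1(x)Z(x)-\int_0^xV_1VZ\to0$.
\end{proof}

From now on $\lambda=X+ih$, where $h$ is large and fixed and $X$ varies.
Put
$$
E(x)=\diag\big(e^{i\lambda b_j(x-a_j)}\big),\qquad \mathcal N=\ker A_+,
$$
and fix a linear projection $\Pi$ of $\mathbb C^d$ onto $\mathcal N$.

\begin{Lemma}\label{str}
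For each large $h$ there is $X_0$ such that, for $X\ge X_0$ and
$w\in\Dom L$ with bounded $f=(L-\lambda)w$,
$$
\|w-E\,\Pi w^{in}\|_\infty\le
C\big(\|f\|_\infty+e^{-b_*h}|\Pi w^{in}|\big).
$$
The constant $C$ does not depend on $h$ or $X$.
\end{Lemma}

\begin{proof}
For $a\in\{0,1\}$ we have
$$
w(x)=\Phi(x)\Phi(a)^{-1}w(a)+\int_a^x\Phi(x)\Phi(s)^{-1}iBf(s)\,ds .
$$
Take the $j$-th component with $a=a_j$ and apply Lemma \ref{fund}. Since
$|e^{i\lambda b_j(x-s)}|\le1$ for $s$ between $a_j$ and $x$, we get
$$
\|w-Ew^{in}\|_\infty\le b^*\|f\|_\infty+o(1)(\|w\|_\infty+\|f\|_\infty),
\qquad X\to\infty .
$$
Also $\|w\|_\infty\le|w^{in}|+\|w-Ew^{in}\|_\infty$. So for large $X$
both $\|w-Ew^{in}\|_\infty$ and $|w^{out}|$ are at most
$C(\|f\|_\infty+e^{-b_*h}|w^{in}|)$. By the boundary conditions,
$$
|w^{in}-\Pi w^{in}|\le C|A_+w^{in}|\le C|w^{out}| .
$$
For large $h$ these inequalities give the claim.
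\end{proof}

\section{Propagation of estimates for spectral projections}

Let $L$ be a Dirac type operator. Fix $\tau>0$ so small that
$36\tau\le\min(b_*,1)$ and $b^*\int_I|v|\le1/2$ for all intervals $I$ of
length at most $3\tau/b_*$. Put
$$
\delta=\frac{\tau}{10b^*},\qquad \theta=e^{\tau h},\qquad
\text{so that}\quad e^{-b_*h/3}\le\theta^{-12}.
$$
Fix $\psi\in C_c^\infty(-\tau,\tau)$ with $\int\psi=1$. We call a
spectral projection $S$ {\em $K$-bounded} if
$$
\big|\{x:\ |Sf(x)|>K\|f\|_\infty\}\big|\le\delta
\qquad\text{for all } f\in C_{bc}.
$$
In Sections 3--5 the constants $C$, and those in $O(\cdot)$, may depend
on $L$, $\tau$, $\psi$ and $K$. They never depend on $h$, $X$ or $S$.

\begin{Lemma}\label{sign}
Let $S$ be $K$-bounded, and let $H:\mathbb R\to C_{bc}$ be a function of
class $C^4$ supported in $(-\pi,\pi)$. Then
$\sup_t|(SH(t))(x)|\le C\|H\|_{C^4}$ for all $x$ outside a set of
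measure at most $2\delta$.
\end{Lemma}

\begin{proof}
Expand $H(t)=\sum_m(1+m^2)^{-1}f_me^{imt}$ on $[-\pi,\pi]$. Then
$A:=\sum\|f_m\|_\infty\le C\|H\|_{C^4}$. Let $f=\sum\varepsilon_mf_m$
with independent random signs, so that $\|f\|_\infty\le A$.

Suppose that $|Sf_m(x)|>KA$ for some $m$. Flipping $\varepsilon_m$
changes $Sf(x)$ by $\pm2Sf_m(x)$, so $|Sf(x)|>KA$ with probability at
least $1/2$. By Fubini's theorem, such points $x$ form a set of measure
at most $2\delta$. At all other points
$|(SH(t))(x)|\le KA\sum(1+m^2)^{-1}$.
\end{proof}

\begin{Lemma}\label{wave}
Let $g$ be continuous and supported in $[1/3,2/3]$. There is a
continuous function $G(x,t)$, $|t|\le3\tau$, linear in $g$ and vanishing
for $x\notin[1/4,3/4]$, such that
$$
G(\cdot,0)=g,\qquad |G|\le2\|g\|_\infty,\qquad
\partial_tG=i\ell G\ \text{ in the sense of distributions}.
$$
Write $G(t)=G(\cdot,t)$. For every spectral projection $S$ we have
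$SG(t)=e^{itL}Sg$, the exponential being taken in $\Ran S$.
\end{Lemma}

\begin{proof}
Extend $v$ and $g$ by zero and consider the equations
$$
G_j(x,t)=g_j(x+t/b_j)+ib_j\int_x^{x+t/b_j}(vG)_j\big(z,t-b_j(z-x)\big)\,dz .
$$
By the choice of $\tau$, the integral operator has norm at most $1/2$
on bounded continuous functions. It preserves the property of vanishing
where $\operatorname{dist}(x,[1/3,2/3])>|t|/b_*$. Iteration gives $G$.

Integrating the differential equation in $t$, we obtain
$G(t)=g+i\ell\int_0^tG(s)\,ds$. In particular the integral lies in
$\Dom L$. Hence $SG(t)=Sg+iL\int_0^tSG(s)\,ds$, which is a linear
equation in the finite-dimensional space $\Ran S$.
\end{proof}

The next lemma turns an estimate in measure into an estimate on the
whole closed interval.

\begin{Lemma}\label{prop}
Let $g$ and $G$ be as in Lemma \ref{wave}, and put
\begin{equation}\label{sharp}
g^\sharp=\int\psi(t)e^{-i\lambda t}G(t)\,dt .
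\end{equation}
If $S$ is $K$-bounded, then
$\|Sg^\sharp\|_\infty\le C\theta^4\|g\|_\infty$.
\end{Lemma}

\begin{proof}
Fix $\chi\in C_c^\infty(-2\tau,2\tau)$ equal to $1$ on $[-\tau,\tau]$.
The function
$$
H(t)=\chi(t)\int\psi(s-t)e^{-i\lambda s}G(s)\,ds
$$
satisfies $\|H\|_{C^4}\le C\theta^3\|g\|_\infty$. For $|t|\le\tau$ put
\begin{equation}\label{u}
u(\cdot,t)=\int\psi(s)e^{-i\lambda s}SG(s+t)\,ds=e^{i\lambda t}SH(t).
\end{equation}
By Lemma \ref{sign} there is a set $\Omega\subset[0,1]$ with
$|\Omega|\ge1-2\delta$ such that
\begin{equation}\label{good}
|u(x,t)|\le A:=C\theta^4\|g\|_\infty
\qquad\text{for } x\in\Omega,\ |t|\le\tau .
\end{equation}

By Lemma \ref{wave}, $u(\cdot,t)=e^{itL}Sg^\sharp$. So $u$ is smooth in
$t$, absolutely continuous in $x$, and $u_x=Bu_t-iBvu$ on the whole of
$[0,1]$. For $x_0\in\Omega$ and $|t|+b^*|x-x_0|\le\tau$ it follows that
$$
u_j(x,t)=u_j\big(x_0,t+b_j(x-x_0)\big)
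-ib_j\int_{x_0}^x(vu)_j\big(z,t+b_j(x-z)\big)\,dz .
$$
Thus $m(x)=\max\{|u(x,t)|:\ |t|\le\tau-b^*|x-x_0|\}$ satisfies
$$
m(x)\le A+b^*\Big|\int_{x_0}^x|v(z)|\,m(z)\,dz\Big| .
$$
By Gronwall's inequality, $|u(x,0)|\le Ae^{b^*\|v\|_1}$ for
$|x-x_0|\le\tau/b^*$. Every point of $[0,1]$ lies within
$3\delta<\tau/b^*$ of $\Omega$, and $u(\cdot,0)=Sg^\sharp$.
\end{proof}

\section{Divergence in the case of irregular $bc$}

Suppose that $bc$ are not regular. Replacing $L$ by $-L$ interchanges
$A_+$ and $A_-$, so we may assume that $\mathcal N\neq\{0\}$.

\begin{Proposition}\label{key}
Fix $K$. For each large $h$ there are $X_0$ and linear maps
$e=e_X:\mathcal N\to\Dom L$, $X\ge X_0$, with the following properties.

(a) For each $\xi\in\mathcal N$ we have $|e(\xi)(x)|\ge|\xi|/(2\theta)$
on some interval of length $3\delta$.

(b) For every $K$-bounded $S$ there are linear maps
$\Gamma=\Gamma_X:\mathcal N\to\mathcal N$, continuous in $X$ and tending
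to zero as $X\to\infty$, such that
\begin{equation}\label{inv}
\|Se(\xi)-e(\Gamma\xi)\|_\infty\le C\theta^{-8}\big(|\xi|+|\Gamma\xi|\big).
\end{equation}
\end{Proposition}

\begin{proof}
Fix a smooth function $\zeta$ equal to $1$ on $[0,1/3]$ and to $0$ on
$[2/3,1]$. Put
$$
y_0=\Phi(x)P_+\xi,\qquad y_1=\Phi(x)\Phi(1)^{-1}P_-\xi,\qquad
\tilde e=\zeta y_0+(1-\zeta)y_1 .
$$
Then $\tilde e^{\,in}=\xi$ and $\tilde e^{\,out}=0$, so
$\tilde e\in\Dom L$. The function
$$
g=(L-\lambda)\tilde e=-iB^{-1}\zeta'(y_0-y_1)
$$
is continuous and supported in $[1/3,2/3]$. By Lemma \ref{fund},
$y_0=EP_+\xi+o(|\xi|)$ and $y_1=EP_-\xi+o(|\xi|)$ as $X\to\infty$. Since
$|EP_+|\le e^{-b_*hx}$ and $|EP_-|\le e^{-b_*h(1-x)}$, for large $X$ we
get
\begin{equation}\label{small}
\|g\|_\infty+\|\tilde e-E\xi\|_\infty\le C\theta^{-12}|\xi| .
\end{equation}

Let $G$ be the wave of Lemma \ref{wave}, and put
$$
F(t)=\tilde e+i\int_0^te^{-i\lambda s}G(s)\,ds,\qquad
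e(\xi)=\int\psi(t)F(t)\,dt .
$$
The equation $\partial_tG=i\ell G$ gives $F(t)\in\Dom L$ and
$(L-\lambda)F(t)=e^{-i\lambda t}G(t)$. Therefore
\begin{equation}\label{e}
(L-\lambda)e(\xi)=g^\sharp,\qquad
\|e(\xi)-E\xi\|_\infty\le C\theta^{-11}|\xi| .
\end{equation}
If $|\xi_j|=|\xi|$, then $|E(x)\xi|\ge|\xi|/\theta$ for
$|x-a_j|\le3\delta$. This proves (a).

Put $w=Se(\xi)$ and $\Gamma\xi=\Pi w^{in}$. Then $w\in\Dom L$ and
$(L-\lambda)w=Sg^\sharp$. By Lemma \ref{prop} and (\ref{small}),
$\|Sg^\sharp\|_\infty\le C\theta^{-8}|\xi|$. Now Lemma \ref{str} and
(\ref{e}) give (\ref{inv}).

The function $e(\xi)$ depends continuously on $X$, and hence so does
$\Gamma$. Finally, $g^\sharp$ stays bounded as $X\to\infty$, while
$(L-\lambda)^{-1}\to0$ on the finite-dimensional space $\Ran S$. So
$w\to0$ and $\Gamma\to0$.
\end{proof}

\begin{Theorem}\label{DIV}
Let $L$ be a Dirac type or a Sturm--Liouville operator with a summable
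potential, and suppose that its $bc$ are not regular. Let $(S_N)$ be any
sequence of spectral projections of $L$. Then the functions
$f\in C_{bc}$ for which $S_Nf\to f$ in measure form a set of the first
category in $C_{bc}$.
\end{Theorem}

\begin{proof}
We use only Proposition \ref{key}. For Sturm--Liouville operators it is
proved in Section 5.

Suppose that the set is of the second category. By the
Banach--Steinhaus theorem \cite[Theorem 2.5]{Ru}, the maps $S_N$ are
equicontinuous from $C_{bc}$ to the space of measurable functions with
convergence in measure. Hence all $S_N$ are $K$-bounded with one and the
same $K$. Equicontinuity also shows that the set in question is a closed
subspace, so it is all of $C_{bc}$.

Apply Proposition \ref{key} with this $K$ and a large $h$. Its part (a)
has the following consequence:
\begin{equation}\label{obs}
|e(\eta)|\le\varepsilon\ \text{ outside a set of measure }\delta
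\quad\Longrightarrow\quad|\eta|\le2\theta\varepsilon .
\end{equation}

Take $X=X_0$ and $\xi\in\mathcal N$ with $|\xi|=1$. Choose $N$ so that
$|S_Ne(\xi)-e(\xi)|\le\theta^{-8}$ outside a set of measure $\delta$,
and put $S=S_N$. By (\ref{inv}) and (\ref{obs}),
$$
|\Gamma\xi-\xi|\le C\theta^{-7}(1+|\Gamma\xi|).
$$
Since $h$ is large, this forces $\|\Gamma_{X_0}\|>1/2$. But $\Gamma_X$
is continuous and tends to zero, so $\|\Gamma_X\|=1/2$ for some $X>X_0$.

Fix this $X$ and any $\xi\in\mathcal N$ with $|\xi|=1$. The function
$f=Se(\xi)-e(\Gamma\xi)$ belongs to $C_{bc}$, and
$\|f\|_\infty\le C\theta^{-8}$. Hence $|Sf|\le C\theta^{-8}$ outside a
set of measure $\delta$. On the other hand, $S^2=S$ and (\ref{inv}) give
$$
Sf=Se(\xi)-Se(\Gamma\xi)=e\big((\Gamma-\Gamma^2)\xi\big)+O(\theta^{-8})
$$
uniformly on $[0,1]$. By (\ref{obs}),
$\|\Gamma-\Gamma^2\|\le C\theta^{-7}$. However,
$\|\Gamma-\Gamma^2\|\ge\|\Gamma\|-\|\Gamma\|^2=1/4$. As $C$ does not
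depend on $h$, this is a contradiction.
\end{proof}

\section{Sturm--Liouville operators}

Here we prove Proposition \ref{key} for $\ell y=-y''+qy$, $q\in L^1$,
with irregular $bc$. Choose $\tau\le1/36$ with $\tau\|q\|_1\le1/10$. Put
$\delta=\tau/10$ and $\theta=e^{\tau h}$, and define $\psi$ and
$K$-boundedness as before. The role of $\lambda$ is now played by
$\rho=X+ih$.
\smallskip

1. {\em First order form.} Put $Y_\pm=\frac12\big(y\pm y'/(i\rho)\big)$,
so that $y=Y_++Y_-$. The equation $(\ell-\rho^2)y=f$ becomes
$$
-iB^{-1}Y'+\frac q{2\rho}\begin{pmatrix}1&1\\1&1\end{pmatrix}Y-\rho Y
=\frac f{2\rho}\begin{pmatrix}1\\1\end{pmatrix},\qquad B=\diag(1,-1).
$$
After division of $U_\nu$ by $(i\rho)^{k_\nu}$, the $bc$ become
\begin{equation}\label{slbc}
\big(A_++O(1/X)\big)Y^{in}+\big(A_-+O(1/X)\big)Y^{out}=0 .
\end{equation}
Here $(A_+\ A_-)$ has rank two, and $A_+$ has the rows
$(\alpha_\nu,(-1)^{k_\nu}\beta_\nu)$. This is the matrix of (\ref{bir})
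for $\im\rho_0>0$. For $\im\rho_0<0$ the determinant is the same up to
sign. Hence $\mathcal N=\ker A_+\ne\{0\}$.

The potential of this system tends to zero in $L^1$, so Lemma \ref{fund}
holds for it. Lemma \ref{str} holds for $Y$ with the same proof, the
terms $O(1/X)$ being absorbed together with the terms $o(1)$.
\smallskip

2. {\em Waves.} For continuous $g$ supported in $[1/3,2/3]$ and
$|t|\le3\tau$ we solve
$$
G(x,t)=\frac{g(x+t)+g(x-t)}2
-\frac12\int_0^t\!\!\int_{x-(t-s)}^{x+(t-s)}q(z)G(z,s)\,dz\,ds
$$
by iteration. As in Lemma \ref{wave}, $|G|\le2\|g\|_\infty$ and $G$
vanishes for $x\notin[1/4,3/4]$. Moreover
$G(t)=g-\ell\int_0^t(t-s)G(s)\,ds$, whence
$SG(t)=\cos(t\sqrt L)Sg$.
\smallskip

3. {\em Lemma \ref{prop} remains true.} Define $g^\sharp$ and $u$ by
(\ref{sharp}) and (\ref{u}), with $\rho$ in place of $\lambda$. We get
(\ref{good}) as before, and now $u_{tt}=u_{xx}-qu$. The new difficulty
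is that (\ref{good}) says nothing about $u_x$.

Fix $x_0\in\Omega$. Let $m$ be the maximum of $|u|$ over $x\in[0,1]$,
$|x-x_0|+|t|\le\tau$. Put $\Lambda(t)=\int_0^tu_x(x_0,s)\,ds$, and let
$D$ be the diameter of $\Lambda([-\tau,\tau])$. For $|s|+|t|\le\tau$ and
$x_0+s\in[0,1]$, d'Alembert's formula in the variable $x$ gives
\begin{equation}\label{dal}
u(x_0+s,t)=\frac{u(x_0,t+s)+u(x_0,t-s)}2
+\frac{\Lambda(t+s)-\Lambda(t-s)}2+R,
\end{equation}
where $|R|\le\tau\|q\|_1m\le m/10$. Therefore $m\le A+D/2+m/10$.

Choose the sign so that $x_0\pm[0,\tau]\subset[0,1]$. Call
$t_1,t_2\in[-\tau,\tau]$ {\em linked} if
$x_0\pm|t_1-t_2|/2\in\Omega$. For linked points, (\ref{dal}) and
(\ref{good}) give
$$
|\Lambda(t_1)-\Lambda(t_2)|\le4A+m/5 .
$$
The points not linked to a given point have measure at most $8\delta$.
Since $16\delta<2\tau$, any two points are linked to a common third one.
So $D\le8A+2m/5$, and hence $m\le8A$. Every point of $[0,1]$ is within
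$\tau$ of $\Omega$, so $\|Sg^\sharp\|_\infty\le8A$.
\smallskip

4. {\em The functions $e(\xi)$.} Since $(A_+\ A_-)$ is onto, for
$\xi\in\mathcal N$ and large $X$ the equation (\ref{slbc}) has a
solution $(Y^{in},Y^{out})=(\xi,0)+O(|\xi|/X)$ that is linear in $\xi$
and continuous in $X$. It prescribes Cauchy data at $0$ and at $1$. Let
$y_0$ and $y_1$ be the corresponding solutions of $\ell y=\rho^2y$. Put
$$
\tilde e=\zeta y_0+(1-\zeta)y_1\in\Dom L,\qquad
g=\rho^{-1}(L-\rho^2)\tilde e .
$$
Then $\rho g=-2\zeta'(y_0-y_1)'-\zeta''(y_0-y_1)$. So (\ref{small})
holds, with $E\xi$ replaced by the sum of its components,
$\xi_+e^{i\rho x}+\xi_-e^{-i\rho(x-1)}$. Define
$$
F(t)=\cos(\rho t)\,\tilde e-\int_0^t\sin(\rho(t-s))\,G(s)\,ds,\qquad
e(\xi)=2\int\psi(t)e^{-i\rho t}F(t)\,dt .
$$
The wave equation for $G$ gives $(L-\rho^2)F(t)=\rho G(t)$. Also
$2\int\psi(t)e^{-i\rho t}\cos\rho t\,dt\to1$ as $X\to\infty$. Hence, for
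large $X$,
$$
(L-\rho^2)e(\xi)=2\rho g^\sharp,\qquad
e(\xi)=\xi_+e^{i\rho x}+\xi_-e^{-i\rho(x-1)}+O(\theta^{-10}|\xi|).
$$
This gives part (a), near the endpoint that carries the larger of
$|\xi_\pm|$.

For part (b), let $Y$ be the vector associated with $Se(\xi)$, and put
$\Gamma\xi=\Pi Y^{in}$. The right-hand side of the first order system
for $Y$ has components $Sg^\sharp=O(\theta^{-8}|\xi|)$. Applying Lemma
\ref{str} and adding the components, we get (\ref{inv}). Continuity in
$X$ is clear. Finally, $Se(\xi)=2\rho(L-\rho^2)^{-1}Sg^\sharp\to0$ in
$\Ran S$ as $X\to\infty$, so $\Gamma\to0$. This completes the proof of
Theorem \ref{DIV}.

\section{Point-wise convergence in the case of regular $bc$}

Let $L$ be a Dirac type operator, not necessarily satisfying
(\ref{off}). Put $\langle x\rangle=\operatorname{dist}(x,\mathbb Z)$,
let $\mu$ be the measure $|v(z)|\,dz$ plus the unit mass at $0$, and
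define
$$
\mathcal Mf(x)=\iint\frac{|f(s)|\,ds\,d\mu(z)}
{\langle x-z\rangle+\langle z-s\rangle}.
$$
The denominator is at least
$\langle x-z\rangle^{1/2}\langle x-s\rangle^{1/2}$. So for $f\in L^1$
the function $\mathcal Mf$ is dominated by a product of two summable
functions, and is finite almost everywhere. Hilbert's inequality for
fixed $z$, followed by Minkowski's inequality, shows that $\mathcal M$
is bounded in $L^p$ for $1<p<\infty$.

\begin{Theorem}\label{REG}
Suppose that $bc$ are regular. There are $r_N\in(N,N+1)$ such that, for
large $N$, the Riesz projections $S_N$ of the finite sets of eigenvalues
with $|\re\lambda|<r_N$ satisfy
$$
|S_Nf-\sigma_{r_N}f|\le C\mathcal Mf\quad\text{on }(0,1),
\qquad f\in L^1 .
$$
Moreover, $S_Nf(x)-\sigma_{r_N}f(x)\to0$ at every $x\in(0,1)$ with
$\mathcal Mf(x)<\infty$. If $f\in L^p$, $1<p<\infty$, then $S_Nf\to f$
almost everywhere and in $L^p$.
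\end{Theorem}

\begin{proof}
First assume (\ref{off}). In this proof $t=\im\lambda$. Let
$\mathcal G$ be the kernel of $(L-\lambda)^{-1}$, and let $\mathcal G^0$
be the same kernel for $v=0$. For $\pm t>0$ let $\mathcal G^{00}$ be the
diagonal kernel with entries $\pm i|b_j|e^{i\lambda b_j(x-s)}$ where
$\pm b_j(x-s)>0$, and zero elsewhere. Put $|B|=\diag(|b_j|)$. For $t>0$,
solving the boundary conditions gives
\begin{equation}\label{G0}
(\mathcal G^0-\mathcal G^{00})f
=-E\,\big(A_++A_-e^{i\lambda|B|}\big)^{-1}A_-\,(\mathcal G^{00}f)^{out}.
\end{equation}
For $t<0$ there is a symmetric formula with $A_+$ and $A_-$
interchanged. By regularity, the inverse matrices are bounded for
$|t|\ge T_0$.

Let $\Delta_0(\lambda)=\det(A_++A_-e^{i\lambda|B|})$. It is bounded in
horizontal strips and bounded away from zero on the line $t=T_0$. So the
entire functions $\Delta_0(N+z)\Delta_0(-N-z)$ form a normal family with
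no identically zero limit. Each limit has no zeros on some segment
$r+i[-T_0,T_0]$ with $0<r<1$. By compactness there are $r_N\in(N,N+1)$
with
$$
\inf\{|\Delta_0(\pm r_N+it)|:\ N\ge1,\ |t|\le T_0\}>0 .
$$
Thus, on the lines $\re\lambda=\pm r_N$ and for $|t|\ge T_0$,
$$
|\mathcal G^0-\mathcal G^{00}|\le
Ce^{-b_*|t|(\langle x\rangle+\langle s\rangle)},\qquad
|\mathcal G^0|\le Ce^{-b_*|t|\langle x-s\rangle}.
$$

Put $c=b_*/2$. Since $\sup_x\int e^{-c|t|\langle x-z\rangle}|v(z)|\,dz\to0$
as $|t|\to\infty$, the equation
$\mathcal G=\mathcal G^0-\mathcal G^0v\mathcal G$ can be solved by
iteration for $|t|\ge T$, with $T$ large. This gives
$|\mathcal G|\le Ce^{-c|t|\langle x-s\rangle}$. For bounded $t$ we use
the formula
$$
\mathcal G(x,s)=\Phi(x)\big[1_{s<x}-(M_0+M_1\Phi(1))^{-1}M_1\Phi(1)\big]
\Phi(s)^{-1}iB .
$$
With Lemma \ref{fund}, it shows that $\mathcal G-\mathcal G^0\to0$
uniformly at the points $\pm r_N+it$ as $N\to\infty$. So for large $N$
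the bound for $\mathcal G$ holds on the entire lines as well. Inserting
it in the equation for $\mathcal G$, we obtain
\begin{equation}\label{Gest}
|\mathcal G-\mathcal G^{00}|(x,s,\lambda)\le
C\int e^{-c|t|(\langle x-z\rangle+\langle z-s\rangle)}\,d\mu(z)
\end{equation}
on the lines and for $|t|\ge T$.

Integrate over the boundary of the rectangle $|\re\lambda|<r_N$,
$|t|<T'$, with the factor $-1/(2\pi i)$. The kernel $\mathcal G$ gives
$S_N$. The kernel $\mathcal G^{00}$ gives $\sigma_{r_N}$, because it is
analytic in each half-plane and its jump across the real line is
$i|B|e^{i\lambda B(x-s)}$. For $x\in(0,1)$, the integrals of
$\mathcal G-\mathcal G^{00}$ over the horizontal sides vanish as
$T'\to\infty$, by (\ref{Gest}). Integrating (\ref{Gest}) over the
vertical sides gives the bound $C\mathcal Mf(x)$.

For fixed $t\ne0$ and $\lambda=\pm r_N+it$ we have
$(\mathcal G-\mathcal G^0)f\to0$. Also
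$(\mathcal G^0-\mathcal G^{00})f\to0$, by (\ref{G0}) and the
Riemann--Lebesgue lemma. Dominated convergence now gives
$S_Nf(x)-\sigma_{r_N}f(x)\to0$ when $\mathcal Mf(x)<\infty$.

Without (\ref{off}), the same conclusions hold with $W\sigma_{r_N}W^{-1}$
in place of $\sigma_{r_N}$. The difference of these two operators has
the Dirichlet kernel times $W(x)W(s)^{-1}-I$ as its kernel. This is at
most $C|x-s|^{-1}\big|\int_s^x|v|\big|$, and so it is dominated by the
kernel of $C\mathcal M$. Where $\mathcal Mf(x)<\infty$, the difference
applied to $f$ tends to zero by the Riemann--Lebesgue lemma.

Finally, for $f\in L^p$, $1<p<\infty$, we have $\sigma_rf\to f$ almost
everywhere (Carleson--Hunt) and in $L^p$ (M.~Riesz). The last assertion
follows, since $\mathcal Mf\in L^p$.
\end{proof}

For scalar operators we quote the Tamarkin--Stone theorem
(\cite{Tam,St26}; see \cite[Ch.~1, \S1.1]{Min99}). {\em If the $bc$ for
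(\ref{sc}) are regular, then there are $r_N\to\infty$ such that the
Riesz projections $S_N$ for the discs $|\lambda|<r_N^n$ satisfy
$S_Nf-\sigma_{r_N}f\to0$, uniformly on compact subsets of $(0,1)$, for
every $f\in L^1$.}

\begin{Corollary}\label{EQ}
For a Dirac type or a Sturm--Liouville operator with a summable
potential the following are equivalent:

(1) $bc$ are regular;

(2) for some spectral projections $S_N$ and some $r_N\to\infty$,
$S_Nf-\sigma_{r_N}f\to0$ almost everywhere for all $f\in L^1$;

(3) for some spectral projections, $S_Nf\to f$ almost everywhere for
all $f\in L^p$, $p>1$;

(4) for some spectral projections, $S_Nf\to f$ in measure for all
$f\in C_{bc}$.
\end{Corollary}

\begin{proof}
Theorem \ref{REG} and the Tamarkin--Stone theorem give
$(1)\Rightarrow(2)$. The Carleson--Hunt theorem gives
$(2)\Rightarrow(3)$, and $(3)\Rightarrow(4)$ is obvious. Theorem
\ref{DIV} gives $(4)\Rightarrow(1)$.
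\end{proof}

\section{Converse of the Tamarkin--Stone theorem}

\begin{Theorem}\label{TS}
Let $L$ be a scalar operator (\ref{sc}) of any order $n\ge2$. Let $S_N$
be spectral projections of $L$, and let $r_N\to\infty$. Suppose that
$$
\sup_N\|S_Nf-\sigma_{r_N}f\|_{L^\infty(I)}<\infty
$$
for every $f\in L^1$ and every compact interval $I\subset(0,1)$. Then
$bc$ are regular.
\end{Theorem}

\begin{proof}
We write $r=r_N$. By the uniform boundedness principle,
\begin{equation}\label{ub}
\|S_Nf-\sigma_rf\|_{L^\infty(I)}\le C_I\|f\|_1 .
\end{equation}
Suppose that $bc$ are not regular. We shall show that, near the
frequency $r$, $S_N$ does not transmit in one of the two directions.
This is incompatible with the Dirichlet kernel.
\smallskip

1. {\em Choice of a direction.} Let $\xi\ne0$ solve (\ref{bir}) for some
$\rho_0$. Keeping the numbers $a_\omega$ fixed, rotate $\rho_0$ until
$\rho_0\omega_*$ first becomes real for some $\omega_*$ with
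$\xi_{\omega_*}\neq0$. Replace $\rho_0$ by $\rho_0\omega_*$ and relabel
each $\omega$ as $\omega/\omega_*$. This preserves (\ref{bir}).

Now $\rho_0=\pm1$ and $\xi_1\ne0$. For non-real $\omega$ with
$\xi_\omega\ne0$, the function $e^{i\rho_0r\omega(x-a_\omega)}$ decays
away from $a_\omega$ at a rate comparable to $r$. If $n$ is even, then
$a_{-1}=1-a_1$. If $n$ is odd, we put $\xi_{-1}=0$. Reflecting the
interval if necessary (and then changing the sign of $L$ if $n$ is odd),
we may assume that $a_1=0$. Put $\rho=\rho_0r$ and $\lambda=\rho^n$.
\smallskip

2. {\em Test functions.} For $\phi\in C_c^\infty(-\infty,1)$ and
$x\in[0,1]$ put
\begin{gather*}
J\phi=\xi_1\phi(x)e^{i\rho x}+\xi_{-1}\phi(1-x)e^{i\rho(1-x)},\\
y_0=J\phi+\phi(0)\sum_{\omega\notin\mathbb R}\xi_\omega
e^{i\rho\omega(x-a_\omega)}.
\end{gather*}
By (\ref{bir}), $U_\nu(y_0)=O(r^{k_\nu-1})$. The linear map that takes
the scaled Cauchy data $(r^{-k}y^{(k)}(0),r^{-k}y^{(k)}(1))_{k<n}$ to
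$(r^{-k_\nu}U_\nu(y))_\nu$ converges to a surjective map. So there is a
smooth $y_1$, supported within $1/r$ of the endpoints, with
$y_1^{(k)}=O(r^{k-1})$ for $k\le n$ and $y=y_0-y_1\in\Dom L$. Then
$\|y^{(k)}\|_\infty=O(r^k)$ for $k\le n$, and
\begin{equation}\label{test}
\|y-J\phi\|_1=O(1/r),\qquad
\|(L-\lambda)y+in\rho^{n-1}J(\phi')\|_1=O(r^{n-2}).
\end{equation}

Put $w=S_Ny$, so that $\ell w=S_NLy$. We have
$\|\sigma_rf\|_\infty\le C\min(r^{1/2}\|f\|_2,\,r\|f\|_1)$. Hence
(\ref{ub}) and (\ref{test}) give $w=O(r^{1/2})$ and
$\ell w=O(r^{n+1/2})$ on compact subsets of $(0,1)$. On an interval $I'$
of length $1/r$, rescaling gives
$$
m:=\max_{k<n}r^{-k}\|w^{(k)}\|_{L^\infty(I')}\le
C\big(\|w\|_{L^\infty(I')}+r^{1-n}\|w^{(n)}\|_{L^1(I')}\big).
$$
By (\ref{sc}), the last term is at most
$r^{-n}\|\ell w\|_{L^\infty(I')}+Cm/r$. Therefore, on compact subsets of
$(0,1)$,
\begin{equation}\label{der}
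w^{(k)}=O(r^{k+1/2}),\qquad k<n .
\end{equation}

3. {\em Asymptotic translation invariance.} For
$\gamma\in C_c^\infty(0,1)$ put
$$
T_N(f,\gamma)=\int_0^1(S_Nf)(x)\,\gamma(x)e^{-i\rho x}\,dx .
$$
The functions $\sigma_r(\gamma e^{-i\rho x})$ are bounded by a constant
times $\|\hat\gamma\|_1$. So (\ref{ub}) gives
$|T_N(f,\gamma)|\le C_\gamma\|f\|_1$.

We compute $\int(\ell w-\lambda w)\gamma e^{-i\rho x}\,dx$ in two ways.
By (\ref{test}), it equals
$$
-in\rho^{n-1}T_N(J(\phi'),\gamma)+O(r^{n-2}).
$$
On the other hand, integrate the leading term by parts and estimate the
terms with $p_k$ by (\ref{der}). This gives
$$
in\rho^{n-1}T_N(J\phi,\gamma')+O(r^{n-3/2}).
$$
Hence
\begin{equation}\label{tr}
T_N(J(\phi'),\gamma)+T_N(J\phi,\gamma')\to0 .
\end{equation}

4. {\em Contradiction.} Let $0<\eta<1/12$. Take non-negative
$\phi\in C_c^\infty(\frac13-\eta,\frac13)$ and
$\gamma\in C_c^\infty(\frac13,\frac13+\eta)$, both with integral $1$.
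Put $\phi_t=\phi(\cdot+t)$ and $\gamma_t=\gamma(\cdot+t)$ for
$0\le t\le1/3$. The supports of $\gamma_t$ stay in one compact subset of
$(0,1)$. So $\frac d{dt}T_N(J\phi_t,\gamma_t)$ is uniformly bounded, and
it tends to zero by (\ref{tr}). Since $\phi_{1/3}=0$ on $[0,1]$, we
conclude that $T_N(J\phi,\gamma)\to0$.

By (\ref{ub}) with $I=[1/4,1/2]$, $T_N(J\phi,\gamma)$ differs from
$$
\iint\frac{\sin r(x-s)}{\pi(x-s)}\,(J\phi)(s)\,\gamma(x)e^{-i\rho x}\,ds\,dx
$$
by at most a constant independent of $\eta$ and $N$. The supports of
$J\phi$ and $\gamma$ are disjoint. By the Riemann--Lebesgue lemma, the
modulus of this integral tends to
$$
\frac{|\xi_1|}{2\pi}\iint\frac{\phi(s)\gamma(x)}{x-s}\,ds\,dx
\ \ge\ \frac{|\xi_1|}{4\pi\eta}.
$$
For small $\eta$ this is a contradiction.
\end{proof}

\section{Non-real $B$ and comments}

1. For non-real $B$ in (\ref{dir}), the projections $P_\pm$ are defined
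by the signs of $\im(\lambda b_j)$. Regularity means that
$M_0P_++M_1P_-$ is invertible whenever none of these numbers is zero
\cite{BL}. Theorem \ref{DIV} does not extend to this setting.

\begin{Theorem}\label{EX}
Let $B=\diag(1,-1,-i,i)$, $y=(u_1,u_2,w_1,w_2)$, and
\begin{gather*}
\ell y=\big(-iu_1',\ \ iu_2',\ \ w_1'+x^{-3/4}(u_1+u_2),\ \
-w_2'+x^{-3/4}(u_1+u_2)\big),\\
w_1(0)=w_2(0)=0,\qquad u_1(1)=u_2(1),\qquad w_1(1)=w_2(1).
\end{gather*}
These $bc$ are not regular. Nevertheless, the Riesz projections $S_N$
for the discs $|\lambda|<\pi(N+1/4)$ satisfy $S_NF\to F$ almost
everywhere for every $F\in L^2$.
\end{Theorem}

\begin{proof}
In each sector $P_+$ retains only one of $w_1,w_2$. So
$M_0P_++M_1P_-$ has a zero row, and $bc$ are not regular.

Let $L_1u=(-iu_1',iu_2')$ with $u_1=u_2$ at both endpoints. Its
eigenfunctions are $(e^{i\pi kx},e^{-i\pi kx})$, $k\in\mathbb Z$. The
spectral sums $S_N^0$ of $L_1\oplus iL_1$ are therefore partial sums of
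Fourier series on $[-1,1]$. By Carleson's theorem, it is enough to show
that $S_NF-S_N^0F\to0$ uniformly on $[\eta,1]$ for each $\eta>0$.

Let $|\lambda|=r=\pi(N+1/4)$, $\sigma=|\re\lambda|$, $t=|\im\lambda|$.
The kernels of $R_1=(L_1-\lambda)^{-1}$ and $R_2=(iL_1-\lambda)^{-1}$
are $O(e^{-t|x-s|})$ and $O(e^{-\sigma|x-s|})$, respectively. For
$F=(f,g)$ with $\|F\|_2\le1$, it follows that
$$
\varepsilon_1:=\|R_1f\|_\infty\le C(1+t)^{-1/2},\qquad
\varepsilon_2:=\|R_2g\|_\infty\le C(1+\sigma)^{-1/2}.
$$
The solution $(u,w)$ of $(L-\lambda)y=F$ has the form
$$
u=R_1f+c\,\frac{(e^{i\lambda(x-1)},e^{-i\lambda(x-1)})}{2\sin\lambda},
\qquad w=R_2g-R_2\big[x^{-3/4}(u_1+u_2)(1,1)\big].
$$
The number $c$ is determined by the remaining condition
$$
w_1(0)=(R_2g)_1(0)+\int_0^1\frac{\cosh\lambda(1-s)}{\sinh\lambda}
\,s^{-3/4}(u_1+u_2)\,ds=0 .
$$
The coefficient of $c$ here is
$\Delta(\lambda)/(\sin\lambda\sinh\lambda)$, where
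$$
\Delta(\lambda)=\int_0^1s^{-3/4}\cos\lambda(1-s)\cosh\lambda(1-s)\,ds
=\Delta(i\lambda).
$$
For $\re z\ge0$ we have
$\int_0^1s^{-3/4}e^{-zs}ds=\Gamma(\frac14)z^{-1/4}+O(1/|z|)$, with
Euler's function $\Gamma$. Hence for $|\arg\lambda|\le\pi/4$
$$
\Delta(\lambda)=\tfrac12\Gamma(\tfrac14)(\sqrt2\lambda)^{-1/4}e^\lambda
\big(\cos(\lambda-\pi/16)+O(r^{-3/4}e^t)\big).
$$
So for large $N$ the coefficient of $c$ is at least a constant times
$r^{-1/4}$ in modulus on the whole circle. Therefore
$$
|c|\le Cr^{1/4}\big(\varepsilon_2+(1+\sigma)^{-1/4}\varepsilon_1\big).
$$

The term with $c$ in $u$ is $O(|c|e^{-tx})$. Splitting the integral in
$w$ at $s=\eta/2$, we obtain on $[\eta,1]$
$$
|(u,w)-(R_1f,R_2g)|\le C_\eta\Big(\frac{\varepsilon_1}{1+\sigma}
+|c|e^{-\eta t/2}+\frac{|c|\,e^{-\eta\sigma/2}}{(1+t)^{1/4}}\Big).
$$
On the arcs where $\sigma\ge t$ we have $|c|\le C$. On the other arcs
$|c|\le Cr^{1/4}$ and $\varepsilon_1\le Cr^{-1/2}$. So the integral of
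the right-hand side over the circle is bounded. Thus $S_N-S_N^0$ is
uniformly bounded from $L^2$ to $L^\infty[\eta,1]$.

If $F\in C_c^\infty(0,1)$, then $\varepsilon_1,\varepsilon_2=O(1/r)$ and
the integral tends to zero. Such $F$ are dense in $L^2$, which completes
the proof.
\end{proof}

2. In this example the large terms of the resolvent involve
exponentially decaying boundary layers. Such layers cannot be controlled
from inside the interval, so Lemma \ref{prop} is not available. They
also occur for scalar operators of order $n\ge3$. For those operators
Theorem \ref{TS} settles the equiconvergence problem, but we do not know
whether Theorem \ref{DIV} holds.

3. Theorem \ref{DIV} gives failure of convergence on a set of positive
measure. We do not claim that this set has full measure.

\end{document}
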